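\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\inv}{Inv}
\DeclareMathOperator{\LIS}{LIS}
\DeclareMathOperator{\LDS}{LDS}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{The Robinson--Schensted Shape of a Mallows Permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the limit shape of the Young diagram which the Robinson--Schensted correspondence assigns to a Mallows permutation. Here $\sigma\in S_n$ is drawn with probability proportional to $q^{\inv(\sigma)}$, with $q\to1$ and $n(1-q)\to\infty$. When rows are divided by $n\sqrt{1-q}$ and columns by $1/\sqrt{1-q}$, the boundary of the diagram converges to the curve
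\[
y=2\arccos x-2x\arccosh(1/x),\qquad 0<x\le1,
\]
and deviations from this curve have probability exponentially small in $n$.

We also find the asymptotic length of the first columns, which the limit shape does not determine. In particular, the longest decreasing subsequence is asymptotic to $\pi/\sqrt{1-q}$ if and only if $(1-q)(\log n)^2\to0$. This proves a conjecture of Bhatnagar and Peled. Finally, we compute the rate function for the upper tail of the longest increasing subsequence and show that its lower tail has speed $n$.
\end{abstract}

\section{Introduction}

The Robinson--Schensted correspondence attaches to a permutation $\sigma\in S_n$ a Young diagram with $n$ boxes. We write $\lambda_1\ge\lambda_2\ge\cdots$ for the lengths of its rows and $\lambda'_1\ge\lambda'_2\ge\cdots$ for the lengths of its columns. The first row is the length $\LIS(\sigma)$ of a longest increasing subsequence, and the first column is the length $\LDS(\sigma)$ of a longest decreasing one. More generally, by Greene's theorem \cite{Gre}, $\lambda_1+\cdots+\lambda_k$ is the largest size of a union of $k$ increasing subsequences, and likewise for columns and decreasing subsequences. For a uniform permutation, Logan and Shepp \cite{LS} and Vershik and Kerov \cite{VK} found the limit shape of this diagram. Their theorem led to the solution of Ulam's problem, whose fluctuations were later described by Baik, Deift and Johansson \cite{BDJ}.

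This paper proves the counterpart of that theorem for the Mallows measure \cite{Mal},
\[
\mu_{n,q}(\sigma):=\frac{q^{\inv(\sigma)}}{Z_{n,q}},\qquad Z_{n,q}=\prod_{i=1}^n[i]_q,\qquad [i]_q:=\frac{1-q^i}{1-q},
\]
where $\inv(\sigma)$ is the number of inversions of $\sigma$. Reversing a permutation replaces $q$ by $1/q$ and transposes the diagram, so we take $q<1$. Throughout we write
\[
\eps:=1-q,\qquad N:=\frac1{\sqrt{1-q}},
\]
and the letter $\pi$ is reserved for the number.

When $n\eps$ has a finite limit, Starr \cite{Sta} found the limiting density of the points $(i,\sigma(i))$, and Mueller and Starr \cite{MS} proved laws of large numbers for $\LIS$ and $\LDS$. Bhatnagar and Peled \cite{BP} studied the regime
\begin{equation}\label{eq:regime}
q=q_n\to1\quad\text{and}\quad n(1-q)\to\infty,
\end{equation}
in which the points concentrate in a thin band around the diagonal. They proved that $\LIS(\sigma)/(n\sqrt\eps)\to1$ in probability and found the order of magnitude of $\LDS(\sigma)$. Among their questions \cite[Section 8]{BP} were three that we address here: to describe the Young diagram, to prove that $\sqrt\eps\,\LDS(\sigma)\to\pi$ when $\eps(\log n)^2\to0$, and to sharpen their large deviation bounds. Basu and Bhatnagar \cite{BB} later proved limit theorems for the first row and the first column when $q$ is fixed. The first row has also been studied in related models \cite{Zho,BD}.

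Less is known about the whole diagram. Sj\"ostrand \cite{Sjo} proved that a limit shape exists for independent points sampled from a fixed planar density, and characterized it by a variational problem with an implicitly defined integrand. In the regime \eqref{eq:regime} the points are dependent, they have no limiting density in the unit square, and rows and columns live on different scales. The limit shape nevertheless has an elementary formula. Define
\[
\Omega(x):=2\arccos x-2x\arccosh(1/x)\qquad(0<x\le1),
\]
with $\Omega(0):=\pi$ and $\Omega(x):=0$ for $x>1$. This function is continuous and non-increasing, and its integral is $1$.

\begin{theorem}\label{thm:shape}
Assume \eqref{eq:regime} and let $\sigma\sim\mu_{n,q}$. For every $\delta>0$ there is $c>0$ such that for all large $n$,
\[
\P\left(\sup_{x\ge\delta}\left|\sqrt{1-q}\;\lambda'_{\lceil xn\sqrt{1-q}\,\rceil}-\Omega(x)\right|>\delta\right)\le e^{-cn}.
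\]
\end{theorem}

The formula has the following informal explanation. Near a point $(u,v)$ in the bulk of the band, the rescaled points $(\eps i,\eps\sigma(i))$ resemble a Poisson process of intensity $N^2\rho(v-u)$, where
\[
\rho(s):=\frac1{4\cosh^2(s/2)}.
\]
Suppose that increasing subsequences run parallel to the diagonal, $\alpha N$ of them per unit of $s=v-u$. The best such family misses points at intensity $N^2(\sqrt\rho-\alpha)_+^2$. For a given total number of subsequences, the number of missed points is therefore smallest when $\alpha=(\sqrt\rho-a)_+$ for a constant $a$. One further subsequence then gains $2an\sqrt\eps$ points. So the number of rows longer than $xn\sqrt\eps$ should be $N$ times
\begin{equation}\label{eq:Omega}
\int_{\mathbb R}\Big(\sqrt{\rho(s)}-\frac x2\Big)_+ds=\Omega(x).
\end{equation}

The curve meets the axes at $1$ and at $\pi$, which are the constant proved and the constant conjectured in \cite{BP}. A limit shape, however, gives only a lower bound on the first columns. These can be longer, because a long band contains atypical stretches. The next theorem finds the length of every column not covered by Theorem~\ref{thm:shape}. Let
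\[
J(x):=x\arccosh x-\sqrt{x^2-1}\quad(x\ge1),\qquad J(x):=0\quad(0\le x\le1),
\]
and define the increasing convex function
\[
\cI(\ell):=2\pi N\,J\Big(\frac{\ell}{\pi N}\Big)+\frac{\eps\ell^2}{2}\qquad(\ell\ge0).
\]

\begin{theorem}\label{thm:columns}
Assume \eqref{eq:regime} and let $\sigma\sim\mu_{n,q}$. Let $j=j_n\ge1$ be integers with $j=o(n\sqrt{1-q})$, and define $\ell_*$ by $\cI(\ell_*)=\log(n/j)$. Then $\lambda'_j/\ell_*\to1$ in probability.
\end{theorem}

The case $j=1$ is a law of large numbers for $\LDS$ throughout \eqref{eq:regime}. It gives the exact constants in the three ranges where \cite[Theorem 1.5(i)]{BP} gave the order of magnitude.

\begin{corollary}\label{cor:lds}
Assume \eqref{eq:regime} and let $\sigma\sim\mu_{n,q}$. The following hold in probability.
\begin{enumerate}[(i)]
\item If $\sqrt\eps\log n\to\tau\in[0,\infty)$, then $\sqrt\eps\,\LDS(\sigma)\to\pi x$, where $x\ge1$ solves $2\pi J(x)=\tau$.
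\item If $\sqrt\eps\log n\to\infty$ and $\eps\log n/(\log\log n)^2\to0$, then
\[
\LDS(\sigma)\sim\frac{\log n}{\log(\eps(\log n)^2)}.
\]
\item If $\eps\log n/(\log\log n)^2\to\infty$, then $\LDS(\sigma)\sim\sqrt{2\log n/\eps}$.
\end{enumerate}
In particular, $\sqrt{1-q}\,\LDS(\sigma)\to\pi$ if and only if $(1-q)(\log n)^2\to0$.
\end{corollary}

When the last condition holds, the results can be summarized as follows. The diagram has about $\pi/\sqrt{1-q}$ rows. The length of a uniformly chosen row, divided by $n\sqrt{1-q}$, converges in law to $U\sin\Theta$, where $U$ and $\Theta$ are independent and uniform on $[0,1]$ and $[0,\pi]$. To see this, substitute $\sin\theta=2\sqrt{\rho(s)}$ in \eqref{eq:Omega}.

Our last result concerns large deviations of the first row. The bounds of \cite[Theorem 1.3]{BP} apply when $\LIS(\sigma)$ differs from its typical value by a large constant factor. For such deviations their bound on the lower tail is $\exp(-cn\sqrt{1-q})$.

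\begin{theorem}\label{thm:ld}
Assume \eqref{eq:regime} and let $\sigma\sim\mu_{n,q}$.
\begin{enumerate}[(i)]
\item For $0<x<1$ there are $c,C>0$ such that for all large $n$,
\[
e^{-Cn}\le\P\big(\LIS(\sigma)\le xn\sqrt{1-q}\big)\le e^{-cn}.
\]
\item For $x>1$,
\[
\frac{\log\P\big(\LIS(\sigma)\ge xn\sqrt{1-q}\big)}{n\sqrt{1-q}}\to-2J(x).
\]
\end{enumerate}
\end{theorem}

{\bf Policy on constants:} The letters $c,C$ stand for positive constants which may differ between occurrences. They may depend on parameters that are held fixed, but never on $n$ or $q$. We call a probability, or an event of that probability, \emph{negligible} if it is at most $e^{-c/\eps}$ for all $q$ close enough to $1$.

\subsection{Techniques}

The proofs in \cite{LS,VK} start from an exact formula for the law of the diagram. We know of no such formula for the Mallows measure, and we argue geometrically instead. We construct one large family of increasing subsequences and one of decreasing subsequences. An increasing and a decreasing subsequence share at most one point, and this is enough for each family to certify that the other is nearly optimal.

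The construction needs a local estimate, namely the expression $(\sqrt\rho-\alpha)_+^2$ above for Poisson points. This expression was conjectured by Sj\"ostrand \cite{Sjo}. We use it as a tool and give a full proof of the inequality that we need. The proof lets a field of lattices over a ring of power series grow on a cylinder. The field has an explicit stationary law, and expanding a determinant bounds its growth by the number of points that $k$ paths can cover. This argument draws on several earlier ideas: the linear-algebraic reading of Greene's invariants \cite{Gan}, the determinant functions of tuples of lattices in \cite{Kam}, and domino shuffling \cite{EKLP}. Greene's invariants on a cylinder were studied by other means in \cite{IMS}.

To transfer Poisson estimates to the Mallows measure, we regard the permutation as a repulsive Gibbs point process, in the mean-field spirit of \cite{Sta}. Repulsion gives stochastic domination by a Poisson process on every set of small area, up to a negligible error. This is accurate enough for the large deviations that govern the first columns. The decomposition into blocks of length of order $1/\eps$ comes from \cite{BP}, and the covering of monotone subsequences by rectangles from Deuschel and Zeitouni \cite{DZ95}.

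\subsection{Reader's guide}

Section~\ref{sec:mallows} compares the Mallows measure with a Poisson process. Section~\ref{sec:poisson} proves the local estimate. Theorem~\ref{thm:shape} is proved in Section~\ref{sec:shape}, Theorem~\ref{thm:columns} and Corollary~\ref{cor:lds} in Section~\ref{sec:lds}, and Theorem~\ref{thm:ld} in Section~\ref{sec:ld}. Section~\ref{sec:open} lists some questions that our methods leave unanswered.

\section{The Mallows measure as a point process}\label{sec:mallows}

\subsection{Basic properties}

A finite planar set with distinct coordinates defines a permutation, its \emph{pattern}, and we apply notation for permutations to such sets. Let $D_k$ be the least number of points left uncovered by $k$ increasing subsequences, and let $D'_l$ be the least number left uncovered by $l$ decreasing subsequences. By Greene's theorem,
\[
D_k=\sum_{i>k}\lambda_i,\qquad D'_l=\sum_{j>l}\lambda'_j.
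\]
In particular $D_k=0$ exactly when $\LDS\le k$. Adding a point increases $D_k$ and $D'_l$ by $0$ or $1$. Each box of the diagram lies below row $k$, or beyond column $l$, or in the $k\times l$ rectangle at the corner. Hence, for a set of $n$ points,
\begin{equation}\label{eq:duality}
n\le D_k+D'_l+kl.
\end{equation}

We write $\sigma_m$ for a permutation with law $\mu_{m,q}$. The next two facts are standard; compare \cite[Section 2]{BP}.

\begin{fact}\label{fact:blocks}
The measure $\mu_{n,q}$ is invariant under $\sigma\mapsto\sigma^{-1}$ and under rotation of the graph of $\sigma$ by $180^\circ$. If $\{1,\dots,n\}$ is partitioned into intervals, then the patterns of $\sigma$ on these intervals are independent Mallows permutations with parameter $q$. They are also independent of the sets of values taken on the intervals.
\end{fact}

Indeed, both symmetries preserve $\inv$, and the number of inversions between different intervals depends only on the sets of values. It follows that $\LIS(\sigma_m)$ and $\LDS(\sigma_m)$ are stochastically increasing in $m$.

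\begin{fact}\label{fact:code}
Let $\sigma\sim\mu_{n,q}$, and let $G_i$ be the number of $i'>i$ with $\sigma(i')<\sigma(i)$. The $G_i$ are independent, and
\[
\P(G_i=d)=\frac{\eps q^d}{1-q^{n-i+1}}\quad(0\le d\le n-i),\qquad \P(G_i\ge d)\le q^d.
\]
The vectors $(G_1,\dots,G_i)$ and $(\sigma(1),\dots,\sigma(i))$ determine each other, and $\sigma(i)-i\le G_i$.
\end{fact}

Here independence follows from $\inv(\sigma)=\sum_iG_i$. For an interval $I$ of indices we obtain
\begin{equation}\label{eq:escape}
|\{i\in I:\sigma(i)>\max I\}|\le\sum_{i\in I}\mathbf 1_{\{G_i>\max I-i\}},
\end{equation}
and the right-hand side has mean at most $1/\eps$. By rotation, an analogous bound holds for the indices mapped below $\min I$.

\subsection{Comparison with a Poisson process}

Fix $\beta>0$ and define $B=B(\beta)$ by $\cosh(B/2)=e^{\beta/2}$, so that $\beta<B<\beta+2$. For a planar set $V$ write $\rho(V):=\int_V\rho(v-u)\,du\,dv$. Then $\rho([0,B]^2)=\beta$. A \emph{polygonal set} is a finite union of polygons. An event is \emph{increasing} if it is preserved by adding points.

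\begin{proposition}\label{prop:compare}
Let $q\to1$ and $m\eps\to\beta$. There are random subsets $\omega,\tilde\omega$ of $[0,B]^2$ with the following properties.
\begin{enumerate}[(i)]
\item The pattern of $\omega$ has law $\mu_{m,q}$. For each fixed polygonal $V\subseteq[0,B]^2$ and $\delta>0$, the event $\big|\eps|\omega\cap V|-\rho(V)\big|>\delta$ is negligible.
\item Given $|\tilde\omega|=j$, the pattern of $\tilde\omega$ has law $\mu_{j,q}$. For each $\delta>0$, the event $|\tilde\omega|>(1+\delta)m$ is negligible.
\item Fix $0<\eta<1$ and a polygonal set $V\subseteq[0,B]^2$ of area at most $\eta$. For a measurable $U\subseteq V$, let $\Pi^\pm$ be Poisson processes on $U$ of intensities $(1\pm\eta)N^2\rho(v-u)$. For $q$ close to $1$, uniformly in $U$, in increasing events $\cE$ and in $j\ge0$,
\begin{align}
\P(\omega\cap U\in\cE)&\le m\,\P(\Pi^+\in\cE)+e^{-c/\eps},\label{eq:up}\\
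\P(\tilde\omega\cap U\in\cE)&\ge\frac{q^{j^2}}{2m}\Big(\P(\Pi^-\in\cE)-\P(|\Pi^+|>j)\Big).\label{eq:low}
\end{align}
\end{enumerate}
\end{proposition}

\begin{proof}
We construct the sets in $[0,\beta]^2$ and then change coordinates. Put $b:=1-e^{-\beta}$ and
\[
H(u,v):=-\log\Big(1-\frac{(1-e^{-u})(1-e^{-v})}{b}\Big).
\]
Differentiation gives
\begin{equation}\label{eq:meanfield}
\rho_0:=\partial_u\partial_vH=b^{-1}e^{-(u-H)-(v-H)}.
\end{equation}
Define an increasing diffeomorphism $f:[0,\beta]\to[0,B]$ by $\tanh(f(u)/2)=(1-e^{-u})/\sqrt b$. In the variables $X=\tanh(f(u)/2)$ and $Y=\tanh(f(v)/2)$ we have
\[
\rho_0\,du\,dv=\frac{dX\,dY}{(1-XY)^2}=\rho\big(f(v)-f(u)\big)\,df(u)\,df(v).
\]
The map $f\times f$ preserves patterns. It therefore suffices to prove the proposition in $[0,\beta]^2$ with the density $\rho_0$, for Jordan measurable sets $V$. As $\rho\le1/4$, the set $V$ in (iii) has $\rho_0$-mass at most $\eta/4$.

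\emph{The set $\omega$.} Let $\omega:=\{(\xi_i,\xi'_{\sigma_m(i)})\}$, where $\xi,\xi'$ are the order statistics of two independent uniform samples of size $m$ from $[0,\beta]$. Its law has density proportional to $q^{\inv}$ with respect to that of $m$ independent uniform points.

Part (i) is essentially due to \cite{Sta,SW}, and the proof is short. In terms of $q$-binomial coefficients, the probability that exactly $h$ of the values $\sigma_m(1),\dots,\sigma_m(i)$ are at most $j$ is
\[
P(h)=q^{(i-h)(j-h)}\binom{i}{h}_q\binom{m-i}{j-h}_q\Big/\binom mj_q.
\]
Hence
\[
\frac{P(h+1)}{P(h)}=q\,\frac{(q^{h-i}-1)(q^{h-j}-1)}{(1-q^{h+1})(1-q^{m-i-j+h+1})},
\]
which decreases in $h$. Let $\eps i\to u$ and $\eps j\to v$ with $0<u,v<\beta$. As a function of $\eps h$, the ratio converges to a strictly decreasing function, which equals $1$ at $H(u,v)$. So $P(h)$ decays geometrically outside any neighbourhood of this value of $\eps h$, and the event $|\eps h-H(u,v)|>\delta$ is negligible.

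The order statistics are within $\delta$ of their means outside a negligible event. Using a fine grid and monotonicity we find that, outside a negligible event,
\begin{equation}\label{eq:rect}
\Big|\eps|\omega\cap R|-\int_R\rho_0\Big|\le\delta\quad\text{for all axis-parallel rectangles }R\subseteq[0,\beta]^2.
\end{equation}
Approximating $V$ by finite unions of rectangles proves (i).

\emph{The set $\tilde\omega$.} Let $\tilde\omega$ have density proportional to $q^{\inv}$ with respect to the Poisson process on $[0,\beta]^2$ of intensity
\[
z:=\frac{m^2}{\beta^2[m]_q}=\frac{1+o(1)}{b\eps}.
\]
Given its size, $\tilde\omega$ has a Mallows pattern, and given $|\tilde\omega|=m$ it has the law of $\omega$. Moreover,
\[
\frac{\P(|\tilde\omega|=j)}{\P(|\tilde\omega|=j-1)}=\frac mj\cdot\frac{[j]_q/j}{[m]_q/m}.
\]
Since $[j]_q/j$ decreases in $j$, the ratio $\P(|\tilde\omega|=j)/\P(|\tilde\omega|=m)$ is at most the same ratio for a Poisson variable of mean $m$. This gives (ii), and also $\P(|\tilde\omega|=m)\ge1/m$ for large $m$.

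\emph{The comparison.} Given $\tilde\omega\setminus U$, the set $\tilde\omega\cap U$ has density proportional to $q^{\inv}$ with respect to the Poisson process $\Pi_\zeta$ on $U$ of intensity $\zeta(p):=zq^{d(p)}$. Here $d(p)$ is the number of points outside $U$ that form an inversion with $p$. Let $\mathcal G$ be the event, determined by the points outside $U$, that
\[
(1-\eta)N^2\rho_0\le\zeta\le(1+\eta)N^2\rho_0\quad\text{on }U.
\]
The points forming an inversion with $p=(u,v)$ fill two rectangles, of $\rho_0$-masses $u-H$ and $v-H$. By (i), outside a negligible event at most $\eta/(3\eps)$ points of $\omega$ lie in $V$. So \eqref{eq:meanfield} and \eqref{eq:rect} show that $\omega\notin\mathcal G$ is negligible. Consequently $\P(\tilde\omega\in\mathcal G)\ge1/(2m)$.

The weight $q^{\inv}$ is a decreasing function of the configuration. By the Harris inequality \cite[Chapter 20]{LP}, the conditional probability of $\cE$ is at most $\P(\Pi_\zeta\in\cE)$. On $\mathcal G$ this is at most $\P(\Pi^+\in\cE)$. Conditioning on $|\tilde\omega|=m$ costs a factor of at most $m$, which proves \eqref{eq:up}.

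The weight is at most $1$, and it is at least $q^{j^2}$ on sets of at most $j$ points. So the conditional probability of $\cE$ is at least $q^{j^2}\big(\P(\Pi_\zeta\in\cE)-\P(|\Pi_\zeta|>j)\big)$. Integrating over $\mathcal G$ proves \eqref{eq:low}.
\end{proof}

\section{Increasing subsequences of a Poisson process}\label{sec:poisson}

We use the coordinates $t=u+v$ and $s=v-u$. Two points are in increasing position when $|\Delta s|<|\Delta t|$. An \emph{increasing tile} of width $w$ and length $\ell$ is a rectangle in which $s$ ranges over an interval of length $w$ and $t$ over an interval of length $\ell$. Areas and intensities always refer to $du\,dv$, so this tile has area $w\ell/2$. A \emph{decreasing tile} is defined by exchanging $s$ and $t$. This section proves the following estimate.

\begin{proposition}\label{prop:local}
Fix $A\ge1$, $0\le r\le1$ and $\delta>0$. Let $\Pi$ be a Poisson process of unit intensity in an increasing tile of width $w$ and length $Aw$. For all large $w$,
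\[
\P\Big(D_{\lfloor rw\rfloor}(\Pi)>\big((1-r)^2+\delta\big)\frac{Aw^2}2\Big)\le e^{-cw^2}.
\]
By reflection, the same holds for $D'_{\lfloor rw\rfloor}$ in a decreasing tile.
\end{proposition}

\subsection{Large deviation bounds for Poisson points}

Let $L_\theta$ be the length of the longest increasing subsequence of a homogeneous Poisson process in an axis-parallel rectangle, with $\theta^2$ points on average. Sepp\"al\"ainen \cite{Sep} (see also \cite{DZ99}) proved that
\begin{align}
\lim_{\theta\to\infty}\theta^{-2}\log\P(L_\theta\le2r\theta)&=-1+4r-3r^2+2r^2\log r&&(0<r<1),\label{eq:lowertail}\\
\lim_{\theta\to\infty}\theta^{-1}\log\P(L_\theta\ge2x\theta)&=-4J(x)&&(x>1).\label{eq:uppertail}
\end{align}
Concatenation gives $\P(L_{j\theta}\ge j\ell)\ge\P(L_\theta\ge\ell)^j$. Thus \eqref{eq:uppertail} implies that $\P(L_\theta\ge\ell)\le e^{-4\theta J(\ell/(2\theta))}$ for all $\theta$ and $\ell$. Now take independent variables $L_{\theta_1},\dots,L_{\theta_R}$ with $\sum\theta_i\le\theta$, and an integer $\ell$. Summing over the ways of writing $\ell=\ell_1+\cdots+\ell_R$ and using the convexity of $J$, we get
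\begin{equation}\label{eq:sumtail}
\P(L_{\theta_1}+\cdots+L_{\theta_R}\ge\ell)\le(\ell+1)^Re^{-4\theta J(\ell/(2\theta))}.
\end{equation}

We also use a standard concentration bound \cite{Wu}. If $F$ is a function of a Poisson process with $v$ points on average, and adding a point changes $F$ by at most one, then
\begin{equation}\label{eq:conc}
\P(|F-\E F|\ge\delta v)\le2e^{-c(\delta)v}.
\end{equation}

\subsection{A growth process for lattices}

Fix integers $M\ge2$ and $k\ge1$, and $0<p<1$. The \emph{sites} of the discrete cylinder are the pairs $(i,t)\in(\mathbb Z/2M\mathbb Z)\times\mathbb Z$ with $i+t$ even. Row $t$ has $M$ sites, and edges lead from $(i,t)$ to $(i\pm1,t+1)$. Mark each site independently with probability $p$. Let $\Gamma_T$ be the largest number of marked sites in a union of $k$ directed paths from row $1$ to row $T$. Let $u_k(j)$ be the number of permutations in $S_j$ with $\LIS\le k$.

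\begin{lemma}\label{lem:cylinder}
For every $T\ge1$ we have $\E\Gamma_T\ge\frac TM\,\E\nu$, where
\[
\P(\nu=j)\ \propto\ \binom Mj^2\Big(\frac p{1-p}\Big)^ju_k(j)\qquad(0\le j\le M).
\]
\end{lemma}

We first recall some algebra. Let $\mathbb F$ be a field with $Q$ elements, $\cO:=\mathbb F[[X]]$ and $\mathbb K:=\mathbb F((X))$. For $a\in\mathbb K$ let $\deg a$ be minus the lowest exponent in $a$, with $\deg0=-\infty$. Then $\deg(a+a')\le\max(\deg a,\deg a')$. A \emph{lattice} is a module $\Lambda=g\cO^k$ with $g\in GL_k(\mathbb K)$, and its \emph{height} is
\[
|\Lambda|:=\deg\det g=\max\{\deg\det(v_1,\dots,v_k):v_1,\dots,v_k\in\Lambda\}.
\]
Sums and intersections of two lattices are lattices. If $\Lambda\subseteq\Lambda'$ then $\dim_{\mathbb F}\Lambda'/\Lambda=|\Lambda'|-|\Lambda|$. We write $\Lambda\prec\Lambda'$ when this dimension is $1$, and $\Lambda\preceq\Lambda'$ when it is at most $1$. We need two properties.
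\begin{enumerate}[(a)]
\item The lattices $\Lambda'\succ\Lambda$ are those of the form $\Lambda+\cO X^{-1}e$ with $e\in\Lambda\setminus X\Lambda$. They correspond to the lines in $\Lambda/X\Lambda\cong\mathbb F^k$, and the lattices $\Lambda'\prec\Lambda$ correspond to its hyperplanes. There are $\kappa:=(Q^k-1)/(Q-1)$ of each kind, and $GL_k(\mathbb K)$ acts transitively on pairs $\Lambda\prec\Lambda'$.
\item Let $\Lambda_1\ne\Lambda_2$. A lattice $\Lambda\preceq\Lambda_1,\Lambda_2$ must equal $\Lambda_1\cap\Lambda_2$, and a lattice $\Lambda\succeq\Lambda_1,\Lambda_2$ must equal $\Lambda_1+\Lambda_2$. One exists if and only if the other does, and the two have the same number of strict inclusions. This follows from $\Lambda_1/(\Lambda_1\cap\Lambda_2)\cong(\Lambda_1+\Lambda_2)/\Lambda_2$ and its mirror image.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:cylinder}]
\emph{The process.} The sites of two consecutive rows form a cycle with $2M$ edges. A \emph{zigzag} assigns a lattice to each of these sites, so that $\preceq$ holds along every directed edge. Heights return to their starting value around the cycle. Hence the number $\nu$ of strict inclusions among the $M$ edges pointing left equals the number among the $M$ edges pointing right. Give the zigzag the weight $y^\nu$, where $y\kappa=p/(1-p)$.

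Choose a site of the cycle as a root. Finitely many zigzags have the lattice $\cO^k$ at the root, and the weights define a probability measure on them. The induced law of the $GL_k(\mathbb K)$-orbit of the zigzag does not depend on the root. To see this, consider an orbit and two adjacent roots. If their lattices are equal there is nothing to prove. Otherwise, by (a), the number of zigzags in the orbit with either one of the two lattices prescribed is $\kappa$ times the number with both prescribed.

Start with a random rooted zigzag on rows $-1$ and $0$, independent of the marks. Define the later rows as follows, writing $\Lambda_\pm:=\Lambda(i\pm1,t)$.
\begin{itemize}
\item If $\Lambda_-=\Lambda_+$ and $(i,t+1)$ is marked, choose $\Lambda(i,t+1)\succ\Lambda_-$ uniformly, independently of all other choices.
\item Otherwise put $\Lambda(i,t+1):=\Lambda_-+\Lambda_+$.
\end{itemize}
We claim that this rule preserves the law of the orbit. Put the root in row $t$ and fix the lattices of that row. The total weight of their extensions to row $t-1$ is a product over neighbouring pairs $(\Lambda_-,\Lambda_+)$, and so is the total weight of their extensions to row $t+1$. The factors agree by (b) when $\Lambda_-\ne\Lambda_+$, and both equal $1+y\kappa$ when $\Lambda_-=\Lambda_+$. So row $t$ has the same marginal law under the two zigzag measures. Since $y\kappa/(1+y\kappa)=p$, our rule samples row $t+1$ from its conditional law. The rule commutes with $GL_k(\mathbb K)$, and the claim follows.

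The sum of the heights in the upper row of a zigzag exceeds the sum in the lower row by $\nu$. Write $\E_Q\nu$ for the stationary mean of $\nu$. The average height in row $T$ then has expectation $T\,\E_Q\nu/M+O(1)$ as $T\to\infty$.

\emph{Comparison with paths.} For sites $i_1,\dots,i_k$ of row $t$, not necessarily distinct, let
\[
F_t(i_1,\dots,i_k):=\max\{\deg\det(v_1,\dots,v_k):v_a\in\Lambda(i_a,t)\text{ for all }a\}.
\]
In all cases of the rule,
\[
\Lambda(i,t+1)=\Lambda(i-1,t)+\Lambda(i+1,t)+\cO X^{-1}e_i,
\]
where $e_i\in\Lambda(i-1,t)$, and $e_i=0$ unless $(i,t+1)$ is marked. Decompose each $v_a$ accordingly and expand the determinant. Any term that uses the same $e_i$ twice vanishes. Therefore
\[
F_{t+1}(i_1,\dots,i_k)\le\max F_t(i_1\pm1,\dots,i_k\pm1)+|\{i_a:(i_a,t+1)\text{ is marked}\}|,
\]
where the maximum is over all choices of signs. Now $F_0$ is bounded, and $F_T(i,\dots,i)=|\Lambda(i,T)|$. Iterating shows that every height in row $T$ is at most $\Gamma_T+O(1)$. Thus $\E\Gamma_T\ge T\,\E_Q\nu/M-O(1)$. As $\E\Gamma_T$ is subadditive in $T$, we get $\E\Gamma_T\ge T\,\E_Q\nu/M$ for every $T$.

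\emph{The law of $\nu$.} There are $\binom Mj^2$ ways to choose $j$ strict edges of each direction. Given this choice, a rooted zigzag is a closed walk from $\cO^k$ with $j$ steps up and $j$ steps down, in a prescribed order. By (a) and (b), the operators of stepping up and stepping down commute. So the number $W_j$ of such walks does not depend on the order. Taking the steps down first,
\[
W_j=\sum_{\Lambda\subseteq\cO^k,\ |\Lambda|=-j}\big(\text{number of composition series of }\cO^k/\Lambda\big)^2.
\]
Each quotient is isomorphic to $\bigoplus_i\cO/X^{\mu_i}\cO$ for a partition $\mu$ of $j$ with at most $k$ parts. Put $n(\mu):=\sum(i-1)\mu_i$, and let $f^\mu$ be the number of standard tableaux of shape $\mu$. Up to factors $1+O(1/Q)$, this module has $f^\mu Q^{n(\mu)}$ composition series and $Q^{j+2n(\mu)}$ automorphisms \cite[Chapter II, (1.6) and (4.3)]{Mac}, and it receives $Q^{kj}$ surjections from $\cO^k$. The number of lattices $\Lambda$ with this quotient is the number of surjections divided by the number of automorphisms. Hence
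\[
\lim_{Q\to\infty}\frac{W_j}{\kappa^j}=\sum_\mu(f^\mu)^2=u_k(j),
\]
by the Robinson--Schensted correspondence. The stationary law of $\nu$ is proportional to $\binom Mj^2y^jW_j$, so letting $Q\to\infty$ completes the proof.
\end{proof}

\subsection{Proof of the local estimate}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
The case $r=0$ is immediate, and the case $r=1$ follows by monotonicity from $r<1$. Let $0<r<1$ and $k:=\lfloor rw\rfloor$. Write $S(\ell)$ for the largest number of points covered by $k$ increasing subsequences in a tile of width $w$ and length $\ell$. Fix a small $\eta>0$ and put $\ell:=\eta w$.

\emph{A short tile.} Identify the sides $s=0$ and $s=w$ of the tile $0\le s\le w$, $0\le t\le\ell$. Put $h:=w/(2M)$ and $T:=\lfloor\ell/h\rfloor-1$. To the site $(i,j)$ with $1\le j\le T$ attach the cell $|s-ih|+|t-jh|<h$, which is an axis-parallel square of side $h$. Mark the site if its cell contains a Poisson point, so that $p=1-e^{-h^2}$.

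Discard the points whose $s$-coordinate is within $2\ell$ of the seam. There are $2\ell^2$ of these on average. A directed path that visits one of the remaining points does not meet the seam. Let $M\to\infty$ with $w$ fixed. With probability tending to one, no two points have $u$-coordinates or $v$-coordinates within $h$ of each other. In that case the remaining points on each path form an increasing subsequence. Since $M^2p\to\theta^2$, where $\theta:=w/2$, Lemma~\ref{lem:cylinder} and dominated convergence give
\[
\E S(\ell)\ge\frac{2\ell}w\,\E\nu-2\ell^2,\qquad\text{where}\quad\P(\nu=j)=\frac{\theta^{2j}u_k(j)}{(j!)^2\,\mathcal Z_k(\theta)}.
\]
The normalizing constant is $\mathcal Z_k(\theta)=e^{\theta^2}\P(L_\theta\le k)$. The function $x\mapsto k^{-2}\log\mathcal Z_k(ke^x/2)$ is convex, and its derivative at $e^x=w/k$ is $2\E\nu/k^2$. By \eqref{eq:lowertail} it converges to $e^x-\frac34-\frac x2$ for $x>0$. Convexity implies that the derivatives converge locally uniformly. Hence $\E\nu\sim(2r-r^2)w^2/4$ as $w\to\infty$, and for large $w$,
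\begin{equation}\label{eq:short}
\E S(\ell)\ge(2r-r^2-5\eta)\frac{w\ell}2.
\end{equation}

\emph{Joining short tiles.} Every increasing subsequence in the short tile lies on the graph of a $1$-Lipschitz function $s:[0,\ell]\to[0,w]$, and almost surely the points on any such graph are increasing. Cut $[0,w]$ into $\lceil\eta^{-2}\rceil$ intervals of length at most $\eta\ell$. The \emph{profile} of $k$ graphs records how many of them start in each interval and how many end in each interval. For a feasible profile $\alpha$, let $S_\alpha$ be the largest number of points covered by $k$ graphs with that profile.

We have $S(\ell)=\max_\alpha S_\alpha$. The number of profiles is polynomial in $w$, and \eqref{eq:conc} applies to each $S_\alpha$. So some deterministic profile $\alpha$ satisfies $\E S_\alpha\ge\E S(\ell)-o(w^2)$. By reflection in $t$, so does the profile $\bar\alpha$ in which starts and ends are exchanged.

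Fill the tile of length $Aw$ with short tiles, separated by gaps of length $\eta\ell$. They cover at least a fraction $1-3\eta$ of it. Use the profiles $\alpha$ and $\bar\alpha$ alternately. Across each gap, ends and starts can be matched within the same intervals, and then joined by $1$-Lipschitz segments. By \eqref{eq:short},
\[
\E S(Aw)\ge(2r-r^2-9\eta)\frac{Aw^2}2
\]
for large $w$. Take $\eta<\delta/18$ and apply \eqref{eq:conc} to $D_k(\Pi)=|\Pi|-S(Aw)$.
\end{proof}

\section{Law of large numbers for the diagram}\label{sec:shape}

In this section we prove Theorem~\ref{thm:shape}. Fix $0<x\le1$, put $a:=x/2$, and define
\[
\Delta(x):=\int_{\mathbb R}\min(\rho,a^2)\,ds,\qquad \Delta^*(x):=\int_{\mathbb R}(\sqrt\rho-a)_+^2\,ds.
\]
Since $\int\rho=1$, the identity \eqref{eq:Omega} gives
\begin{equation}\label{eq:sumrule}
\Delta(x)+\Delta^*(x)+x\,\Omega(x)=1\qquad\text{and}\qquad\Delta^*(x)=\int_x^\infty\Omega.
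\end{equation}
The first identity is the case of equality in \eqref{eq:duality}.

\subsection{A single block}

\begin{lemma}\label{lem:block}
Let $\delta>0$. For every sufficiently large fixed $\beta$, with $m:=\lfloor\beta/\eps\rfloor$, the following hold outside a negligible event:
\[
D_{\lceil N\Omega(x)\rceil}(\sigma_m)\le(\Delta(x)+\delta)m,\qquad D'_{\lfloor xm/N\rfloor}(\sigma_m)\le(\Delta^*(x)+\delta)m.
\]
\end{lemma}

\begin{proof}
We work with the set $\omega$ of Proposition~\ref{prop:compare}. Let $\eta>0$ be small, choose $K\ge2$ with $\int_{|s|>K}\rho\le\eta$, and let $\beta\ge K/\eta$. The rectangle
\[
V:=\{|s|\le K,\ K\le t\le2B-K\}
\]
lies in $[0,B]^2$, and its complement there has $\rho$-mass at most $2\eta\beta$. Its range of $t$ has length $2(B-K)<2\beta$.

Let $w>0$ be small and fixed. Consider a tile $R\subseteq V$ of width $w$ and length $w/\eta$, whose area we may assume is at most $\eta$. Put $\gamma_R^2:=(1+\eta)\max_R\rho$ and fix $\alpha\ge0$. Outside a negligible event, $\lfloor\alpha wN\rfloor$ monotone subsequences, of the same type as the tile, cover all but
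\begin{equation}\label{eq:tile}
\big((\gamma_R-\alpha)_+^2+\eta\gamma_R^2\big)N^2\area(R)
\end{equation}
points of $\omega\cap R$. Indeed, the failure of this statement is an increasing event. By \eqref{eq:up} it suffices to bound its probability for a Poisson process of intensity $N^2\gamma_R^2$. After dilating by $N\gamma_R$, this is Proposition~\ref{prop:local} with $r=\min(1,\alpha/\gamma_R)$.

\emph{Increasing subsequences.} Cut the range of $s$ in $V$ into intervals $I$ of length $w$, ignoring any remainder. Fill each resulting strip with increasing tiles of length $w/\eta$, separated by gaps of length $w$. Points in different tiles of one strip are in increasing position, so subsequences from these tiles can be concatenated. In the strip of $I$ use $\alpha:=\min_I(\sqrt\rho-a)_+$. By \eqref{eq:Omega}, the total number of subsequences is at most $N\Omega(x)$.

For small $w$, the part of $[0,B]^2$ outside the tiles has $\rho$-mass at most $4\eta\beta$. By Proposition~\ref{prop:compare}(i) it contains at most $5\eta m$ points, outside a negligible event. The function $\gamma^2\mapsto(\gamma-\alpha)_+^2$ is $1$-Lipschitz, and $\sqrt\rho-(\sqrt\rho-a)_+=\min(\sqrt\rho,a)$. So for small $w$ the sum of \eqref{eq:tile} over the tiles is at most $(\Delta(x)+4\eta)\beta N^2$. The number of tiles does not depend on $q$. Taking $\eta<\delta/10$ proves the first bound.

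\emph{Decreasing subsequences.} Cut the range of $t$ into intervals of length $w$, and fill each strip in the same way with decreasing tiles. Use $\alpha:=a$ in every tile. The total number of subsequences is at most $2(B-K)aN$, which is at most $xm/N$ for $q$ close to $1$. The sum of \eqref{eq:tile} is now at most $(\Delta^*(x)+4\eta)\beta N^2$, and the second bound follows as before.
\end{proof}

\subsection{Block decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Fix $\eta>0$, and take $\beta\ge2/\eta$ so large that Lemma~\ref{lem:block} holds with $\eta$ in place of $\delta$. Cut $\{1,\dots,n\}$ into $g:=\lfloor n/m\rfloor$ blocks of length $m$ and a remainder. By \eqref{eq:regime} the remainder has length $o(n)$. Call a block \emph{bad} if its pattern violates one of the bounds of the lemma. The patterns are independent, so the probability of more than $\eta g$ bad blocks is at most $2^ge^{-c\eta g/\eps}\le e^{-cn}$.

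Say that an index in a block \emph{escapes} if $\sigma$ maps it outside that block. Summed over the blocks, the right-hand side of \eqref{eq:escape} is a sum of independent indicators with mean at most $g/\eps\le\eta n$. By Hoeffding's inequality and rotation, at most $4\eta n$ indices escape, except with probability $e^{-cn}$.

Put $k:=\lceil N\Omega(x)\rceil$ and $l:=\lceil xn/N\rceil$. Once the escaping indices are removed, increasing subsequences from different blocks can be concatenated. For decreasing subsequences we take all those found in the separate blocks, which number at most $g\lfloor xm/N\rfloor\le l$. Hence, except with probability $e^{-cn}$,
\[
D_k(\sigma)\le(\Delta(x)+7\eta)n,\qquad D'_l(\sigma)\le(\Delta^*(x)+3\eta)n.
\]
Now $kl=(x\Omega(x)+o(1))n$. By \eqref{eq:duality} and \eqref{eq:sumrule}, the first bound implies that $D'_l(\sigma)\ge(\Delta^*(x)-8\eta)n$.

Let $\Omega_n(y):=\lambda'_{\lceil yn/N\rceil}/N$. This function is non-increasing and has integral $1$, so $\Omega_n(x)\le1/x$. It follows that $\int_x^\infty\Omega_n=D'_l(\sigma)/n+o(1)$. We have shown that for each $0<x\le1$ and $\eta>0$,
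\[
\P\Big(\Big|\int_x^\infty\Omega_n-\int_x^\infty\Omega\Big|>9\eta\Big)\le e^{-cn}.
\]
Apply this at $x=1/R,2/R,\dots,1$ with $9\eta=R^{-2}$. Except with probability $e^{-cn}$, the averages of $\Omega_n$ and $\Omega$ over each interval $[i/R,(i+1)/R]$, $i\ge1$, then differ by at most $2/R$. For $y\ge2/R$, the value $\Omega_n(y)$ lies between the averages of $\Omega_n$ over the two intervals adjacent to the one containing $y$. Since $\Omega$ is uniformly continuous, the theorem follows on taking $R$ large.
\end{proof}

\section{Decreasing subsequences}\label{sec:lds}

We first find the upper tail in a block of length of order $1/\eps$. We then estimate the number of boxes below a given row, and deduce Theorem~\ref{thm:columns}.

\subsection{The upper tail in a single block}

With $B=B(\beta)$ as before, put
\[
T_\beta:=\frac12\int_{-B}^B\sqrt{\rho(s)}\,ds=\arcsin\sqrt{1-e^{-\beta}}.
\]
This quantity increases to $\pi/2$ as $\beta\to\infty$.

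\begin{proposition}\label{prop:tail}
Let $q\to1$ and $m\eps\to\beta\in(0,\infty)$. For every $y>0$,
\[
\frac1N\log\P(\LDS(\sigma_m)\ge yN)\to-4TJ\Big(\frac y{2T}\Big)\qquad\text{with }T=T_\beta.
\]
The same holds for $\LIS(\sigma_m)$ with $T=B/2$.
\end{proposition}

The thresholds $y=2T$ are the constants of Mueller and Starr \cite{MS}.

\begin{proof}
\emph{Upper bound.} Fix $0<\eta<1$ and a large integer $R$. Cut $[0,B]^2$ into $R$ vertical strips of width $a:=B/R$. A decreasing subsequence of $\omega$ lies on the graph of a continuous non-increasing function from $[0,B]$ onto $[0,B]$. In each strip take the range of this function, and round its endpoints outwards to multiples of $B/R^2$. This covers the subsequence by $R$ rectangles with disjoint interiors, whose heights satisfy $\sum b_i\le B+2B/R$. Their total area is at most $\eta$ when $R$ is large. The number of possible covers depends only on $R$.

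Let $\rho_i$ be the maximum of $\rho$ on the $i$th rectangle. We claim that, uniformly over the covers,
\begin{equation}\label{eq:length}
\sum_i\sqrt{ab_i\rho_i}\le T_\beta+O(R^{-1/4}).
\end{equation}
The rectangles with $b_i>R^{-1/2}$ contribute at most $\sum b_i\sqrt{a/b_i}=O(R^{-1/4})$. For the others use $\sqrt{ab_i}\le(a+b_i)/2$. On the $i$th rectangle, $s$ ranges over an interval of length $a+b_i$. Before rounding, these intervals partition $[-B,B]$. So the remaining terms are part of a Riemann sum for $\frac12\int_{-B}^B\sqrt\rho$, up to an error $O(R^{-1/2})$. This proves \eqref{eq:length}.

If $\LDS(\omega)\ge yN$, then for some cover the longest decreasing subsequences of the rectangles have total length at least $yN$. This is an increasing event. Bound its probability by \eqref{eq:up} and then by \eqref{eq:sumtail}, with $\theta_i^2=(1+\eta)N^2ab_i\rho_i$. Letting $q\to1$, then $R\to\infty$, then $\eta\to0$ gives the upper bound. For increasing subsequences the argument is the same, with \eqref{eq:length} replaced by
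\[
\sum_i\sqrt{ab_i\rho_i}\le\sum_i\frac{a+b_i}4\le\frac B2+O(1/R).
\]

\emph{Lower bound.} Now take $R:=\lceil\eps^{-2/5}\rceil$, and let $U$ be the union of the $R$ squares of side $B/R$ along the antidiagonal of $[0,B]^2$. For $q$ close to $1$ it lies in a fixed polygon of area at most $\eta$. On the $i$th square, $\Pi^-$ dominates a homogeneous process with $\theta_i^2$ points on average, where
\[
\min_i\theta_i\to\infty\qquad\text{and}\qquad\sum_i\theta_i\sim\sqrt{1-\eta}\,T_\beta N.
\]
Fix $x>1$ with $2x\sqrt{1-\eta}\,T_\beta>y$. By \eqref{eq:uppertail},
\[
\P(\LDS(\Pi^-)\ge yN)\ge\prod_i\P(L_{\theta_i}\ge2x\theta_i)\ge e^{-(4T_\beta J(x)+o(1))N}.
\]
Apply \eqref{eq:low} with $j:=\lceil\eps^{-2/3}\rceil$. We have $q^{j^2}=e^{-o(N)}$. Since $\E|\Pi^+|=O(\eps^{-3/5})$, we also have $\P(|\Pi^+|>j)\le e^{-j}$, and $j/N\to\infty$. Letting $\eta\to0$ and $x\downarrow\max(1,y/(2T_\beta))$ proves the lower bound with $\tilde\omega$ in place of $\sigma_m$.

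Finally, use this with a parameter $\beta_1<\beta$. Outside a negligible event the corresponding set $\tilde\omega$ has at most $m$ points. Since $\LDS(\sigma_m)$ is stochastically increasing in $m$, we obtain the lower bound for $\sigma_m$ with $T_{\beta_1}$. Let $\beta_1\uparrow\beta$. For $\LIS$, use the squares along the diagonal.
\end{proof}

\subsection{The number of boxes below a row}

For very long subsequences we use three estimates from \cite[Theorems 1.1 and 1.7]{BP}, in which the constants are absolute. For $\sigma\sim\mu_{n,q}$ and integer $d\ge1$,
\begin{equation}\label{eq:BP1}
\P(|\sigma(i)-i|\ge d)\le2q^d.
\end{equation}
For $m>2/\eps$ and integer $\ell\ge2$,
\begin{equation}\label{eq:BP2}
\P(\LDS(\sigma_m)\ge\ell)\le m^8\begin{cases}\big(C/(\eps\ell^2)\big)^\ell&\ell\le3/\eps,\\ (C\eps)^\ell q^{\ell(\ell-1)/2}&\ell>3/\eps.\end{cases}
\end{equation}
For $q\ge1/2$ and integer $\ell\ge2$,
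\begin{equation}\label{eq:BP3}
\P(\LDS(\sigma_m)\ge\ell)\ge\begin{cases}\big(c/(\eps\ell^2)\big)^\ell&CN\le\ell\le1/\eps,\ m=\lceil4/\eps\rceil,\\ \eps^\ell q^{\ell(\ell-1)/2}&m=\ell.\end{cases}
\end{equation}

\begin{proposition}\label{prop:rate}
Let $q\to1$, and let $\ell$ be integers with $\liminf\ell/N>\pi$. Fix $\delta>0$. The following hold for $q$ close to $1$.
\begin{enumerate}[(i)]
\item For all $n$, $\E D_\ell(\sigma_n)\le n\,e^{-(1-\delta)\cI(\ell)}$.
\item There is $m\le C/\eps+\ell$ such that $\P(\LDS(\sigma_m)\ge\ell)\ge e^{-(1+\delta)\cI(\ell)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $\cI(\ell)\ge c\ell\ge cN$. To prove (i) we delete indices so that no decreasing subsequence of length $\ell$ remains. The number deleted is then an upper bound for $D_\ell$.

\emph{First case: $\ell\ge YN$, for a large constant $Y=Y(\delta)$.} Here
\[
\cI(\ell)=\ell\log(\eps\ell^2)+\frac{\eps\ell^2}2+O(\ell).
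\]
If $\ell\le3/\eps$, the quadratic term is $O(\ell)$. If $\ell\ge1/\eps$, write $\log(\eps\ell^2)=\log(1/\eps)+2\log(\eps\ell)$, and note that $\log(\eps\ell)=o(\log(1/\eps)+\eps\ell)$. So for large $Y$ and $q$ close to $1$, each of the four expressions following the braces in \eqref{eq:BP2} and \eqref{eq:BP3} lies between $e^{-(1+\delta/2)\cI(\ell)}$ and $e^{-(1-\delta/2)\cI(\ell)}$. We use the last of them only for $\ell>1/\eps$. This proves (ii).

For (i), put $d:=\lceil\cI(\ell)/\eps\rceil$. Delete the index $i$ if $|\sigma(i)-i|\ge d$, or if the indices in $[i,i+2d)$ carry a decreasing subsequence of length $\ell$. Two indices with displacements below $d$ can form an inversion only if they differ by less than $2d$. So no decreasing subsequence of length $\ell$ remains. By \eqref{eq:BP1}, \eqref{eq:BP2} and Fact~\ref{fact:blocks}, each index is deleted with probability at most
\[
2e^{-\cI(\ell)}+(2d)^8e^{-(1-\delta/2)\cI(\ell)}.
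\]
As $\log d=o(\cI(\ell))$, this proves (i).

\emph{Second case: $\ell<YN$.} By passing to subsequences we may assume that $\ell/N\to\pi x$, where $x$ lies in a fixed compact subset of $(1,\infty)$. Then $\cI(\ell)\sim2\pi NJ(x)$. Part (ii) follows from Proposition~\ref{prop:tail} with a large $\beta$, which can be chosen uniformly in $x$.

For (i), fix a small $\eta>0$ and a large $K\ge1$. Put $g:=\lceil\eta N\rceil$ and $m:=\lceil2K/\eps\rceil$. Call the index $i$ \emph{high} if $\sigma(i)-i\ge K/\eps$, and \emph{low} if $\sigma(i)-i\le-K/\eps$. Delete $i$ in each of the following situations:
\begin{enumerate}[(a)]
\item $i$ ends a decreasing subsequence of $g$ high indices;
\item $i$ begins a decreasing subsequence of $g$ low indices;
\item the indices in $[i,i+m)$ carry a decreasing subsequence of length $\ell-2g$.
\end{enumerate}
A remaining decreasing subsequence has fewer than $g$ high indices and fewer than $g$ low ones. Its other indices differ by less than $m$, so there are fewer than $\ell-2g$ of them. Its length is therefore less than $\ell$.

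To estimate the probability of (a), let $j'-i'\ge K/\eps$. By Fact~\ref{fact:code},
\[
\P\big(\sigma(i')=j'\mid\sigma(1),\dots,\sigma(i'-1)\big)\le\frac{\eps q^{j'-i'}}{1-e^{-K}}\le2\eps q^{j'-i'}.
\]
A subsequence as in (a) is determined by a set of $g$ indices, all at most $i$, and a set of $g$ values, all at least $i+K/\eps$. Summing over both sets bounds the probability of (a) by
\[
\frac1{(g!)^2}\Big(2\eps\sum_{i'\le i}\ \sum_{j'\ge i+K/\eps}q^{j'-i'}\Big)^g\le\frac{(2e^{-K}N^2)^g}{(g!)^2}\le\Big(\frac{2e^{2-K}}{\eta^2}\Big)^g.
\]
Given $\eta$, choose $K$ so large that this is at most $e^{-\cI(\ell)}$. The same bound holds for (b), by rotation. Since $T_\beta\le\pi/2$ for every $\beta$, Proposition~\ref{prop:tail} bounds the probability of (c) by
\[
\exp\big(-(2\pi J(x-\eta)-o(1))N\big).
\]
Taking $\eta$ small proves (i).
\end{proof}

\subsection{The first columns}

\begin{proof}[Proof of Theorem~\ref{thm:columns}]
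Put $h:=\log(n/j)$. Since $h\to\infty$ and $\cI(\pi N)=\pi^2/2$, we have $\ell_*>\pi N$ for large $n$. Fix a small $\delta>0$.

\emph{Upper bound.} Let $\ell^+:=\lceil(1+\delta)\ell_*\rceil$. As $\cI$ is convex and $\cI(0)=0$, we have $\cI(\ell^+)\ge(1+\delta)h$. Proposition~\ref{prop:rate}(i) and Markov's inequality give
\[
\P(D_{\ell^+}\ge j)\le e^{h-(1-o(1))(1+\delta)h}\to0.
\]
If $D_{\ell^+}<j$, then $\lambda_{\ell^++1}<j$, which says that $\lambda'_j\le\ell^+$.

\emph{Lower bound.} We may assume that $\ell_*/N$ has a limit in $[\pi,\infty]$. Suppose first that the limit is $\pi$. For each fixed $x>0$ we eventually have $\lambda'_j\ge\lambda'_{\lceil xn/N\rceil}$. The bound then follows from Theorem~\ref{thm:shape}, since $\Omega(x)\to\pi$ as $x\to0$.

Otherwise $h\ge c\ell_*\ge cN$. For small $\delta$, Proposition~\ref{prop:rate}(ii) applies to $\ell:=\lfloor(1-\delta)\ell_*\rfloor$, and $\cI(\ell)\le(1-\delta)h$. It supplies a length $m=e^{o(h)}$ such that
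\[
\P(\LDS(\sigma_m)\ge\ell)\ge e^{-(1-2\delta/3)h}.
\]
Among $\lfloor n/m\rfloor$ disjoint blocks of length $m$, the number that contain a decreasing subsequence of length $\ell$ is binomial. Its mean is at least $je^{\delta h/2}$ for large $n$. Any $\ell-1$ increasing subsequences miss a point in each such block. So with probability tending to one,
\[
\ell^+\lambda_\ell\ge\lambda_\ell+\cdots+\lambda_{\ell^+}=D_{\ell-1}-D_{\ell^+}\ge\tfrac12je^{\delta h/2}-j.
\]
As $\ell^+=O(h)$, this forces $\lambda_\ell\ge j$, that is, $\lambda'_j\ge\ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lds}]
Take $j=1$, so that $h=\log n$. In case (i), $\ell_*=O(N)$ and the quadratic term of $\cI(\ell_*)$ is bounded. In case (ii), at $\ell=h/\log(\eps h^2)$ the first term of $\cI(\ell)$ is $(1+o(1))h$ and the second is $o(h)$. In case (iii), at $\ell=\sqrt{2h/\eps}$ the second term is $h$ and the first is $o(h)$. In these two cases $\ell_*\sim\ell$, by convexity of $\cI$. Finally, $\ell_*/N\to\pi$ if and only if $h/N\to0$.
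\end{proof}

\section{Large deviations for $\LIS(\sigma)$}\label{sec:ld}

\begin{proof}[Proof of Theorem~\ref{thm:ld}]
\emph{Lower tail.} If $\LIS(\sigma)\le xn/N$, then $\lambda'_{\lceil x'n/N\rceil}=0$ for $x':=(1+x)/2$. Since $\Omega(x')>0$, Theorem~\ref{thm:shape} gives the upper bound in (i).

For the lower bound, define $q'>q$ by $1-q'=x^2\eps/4$. Under $\mu_{n,q'}$, the event $\LIS(\sigma)\le xn/N$ has probability tending to one by \cite[Theorem 1.2]{BP}. The event $\inv(\sigma)\le2n/(1-q')$ has probability at least $1/2$, by Fact~\ref{fact:code}. Since $Z_{n,q'}\ge Z_{n,q}$, on the intersection of these events we have
\[
\frac{\mu_{n,q}(\sigma)}{\mu_{n,q'}(\sigma)}\ge q^{\inv(\sigma)}\ge e^{-Cn}.
\]

\emph{Upper tail, upper bound.} Fix $\beta\ge5$ and $\theta>0$, and put $m:=\lfloor\beta/\eps\rfloor$. By \cite[Theorem 1.3]{BP},
\[
\P(\LIS(\sigma_m)\ge\ell)\le(C\eps m^2/\ell^2)^\ell\qquad\text{for integer }\ell\ge Cm\sqrt\eps.
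\]
So values above a large multiple of $N$ contribute $o(1)$ to $\E e^{\theta\LIS(\sigma_m)}$. For the remaining values we use Proposition~\ref{prop:tail} on a fine grid, and obtain
\[
\limsup\frac1N\log\E e^{\theta\LIS(\sigma_m)}\le\sup_{y\ge0}\big(\theta y-2BJ(y/B)\big)=2B\sinh\frac\theta2.
\]
By Fact~\ref{fact:blocks}, $\LIS(\sigma)$ is stochastically dominated by a sum of $\lceil n/m\rceil$ independent copies of $\LIS(\sigma_m)$. Markov's inequality gives
\[
\limsup\frac{\log\P(\LIS(\sigma)\ge xn/N)}{n/N}\le-\theta x+\frac{2B}\beta\sinh\frac\theta2.
\]
Let $\beta\to\infty$ and take $\theta=2\arccosh x$. The right-hand side tends to $-2J(x)$.

\emph{Upper tail, lower bound.} Fix $x'>x$, a large $K$ and then a large $\beta$. Put $m:=\lfloor\beta/\eps\rfloor$ and $d:=\lceil K/\eps\rceil$, and consider $g:=\lfloor n/(m+2d)\rfloor$ consecutive blocks of length $m+2d$. Let $X_i$ be the length of the longest increasing subsequence of the $i$th block after its $d$ smallest and $d$ largest values are deleted. By Fact~\ref{fact:blocks}, the $X_i$ are independent copies of $\LIS(\sigma_m)$.

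Call a block \emph{good} if at most $d$ of its indices are mapped above it and at most $d$ below it. By \eqref{eq:escape}, a block fails to be good with probability at most $2/K$. So with probability at least $1/2$ there are at least $(1-4/K)g$ good blocks. This event depends only on the sets of values of the blocks, and is therefore independent of the $X_i$.

In a good block, the values that were not deleted lie within the block. Hence the subsequences of the good blocks can be concatenated. If in addition every $X_i$ is at least $x'BN$, then
\[
\LIS(\sigma)\ge(1-4/K)\,g\,x'BN\ge xn/N,
\]
by the choice of $K$ and $\beta$. Proposition~\ref{prop:tail} now gives
\[
\P(\LIS(\sigma)\ge xn/N)\ge\tfrac12e^{-(2BJ(x')+o(1))gN}\ge e^{-(2J(x')+o(1))n/N},
\]
where we used $B\le\beta+2K$. Let $x'\downarrow x$.
\end{proof}

\section{Discussion and open questions}\label{sec:open}

Our results concern leading-order behaviour and large deviations. They say nothing about typical fluctuations, and they leave the following questions unanswered.

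\begin{enumerate}
\item (Fluctuations of the diagram). Let $k\sim\kappa/\sqrt{1-q}$ with $0<\kappa<\pi$. We expect $\lambda_1+\cdots+\lambda_k$ to have Gaussian fluctuations of order $\sqrt n$ throughout \eqref{eq:regime}. The errors made in cutting the band into tiles are much too large to detect this.

\item (Limiting distribution of $\LDS$). In the limit $\beta\to\infty$, the bound \eqref{eq:length} is attained along every antidiagonal of the band. So $\LDS(\sigma)$ behaves like a maximum over many nearly independent candidates. This suggests a Gumbel limit when $(1-q)(\log n)^2\to0$.

\item (The shape when $n(1-q)$ is bounded). If $n(1-q)\to\beta$, the limit shape should interpolate between the curve of \cite{LS,VK} at $\beta=0$ and the curve $\Omega$ as $\beta\to\infty$. Our formula relies on the translation invariance of the band, which is lost for finite $\beta$. Is there a closed form in that case?

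\item (The lower tail). Theorem~\ref{thm:ld}(i) identifies the speed of the lower tail of $\LIS(\sigma)$. We do not know a formula for its rate function.
\end{enumerate}

\end{document}
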